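\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{warn}[equation]{Warning}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\R}{\mathrm{R}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\Dt}{\mathrm{D}_{\mathrm{qct}}}
\newcommand{\Dp}{\mathrm{D}^{+}_{\mathrm{qct}}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Spf}{\opn{Spf}}
\newcommand{\Spec}{\opn{Spec}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Ext}{\opn{Ext}}

\begin{document}

\title[Duality without compactification]{Formal schemes have Grothendieck duality but no Nagata compactification}
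\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a separated map $f$ of pseudo-finite type between noetherian formal schemes, the classical theory defines the twisted inverse image $f^!$ only when $f$ is a composite of open immersions and pseudoproper maps. We show that not every $f$ is such a composite, and that $f^!$ exists nevertheless. More precisely, we (1) construct smooth separated formal surfaces over $\mathbb{Z}_p$ and over $\mathbb{C}[[t]]$ on which every map to a pseudoproper formal scheme is constant; (2) extend the pseudofunctor $(-)^!$, with flat base change, to all separated maps of pseudo-finite type; and (3) prove that for a flat map of adic rings, $f^!$ is the derived torsion of a Hochschild homology complex over the uncompleted enveloping algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

Throughout, rings are commutative, and schemes and formal schemes are noetherian.

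\setcounter{section}{-1}
\section{Introduction}

The twisted inverse image $f^!$ is the central object of Grothendieck duality. For a separated finite type map of schemes, its construction by Deligne and Verdier \cite{De,Ve} starts from Nagata's compactification theorem. One writes $f=p\circ j$, with $j$ an open immersion and $p$ proper, and sets $f^!=j^*p^{\times}$, where $p^{\times}$ is right adjoint to $\R p_*$.

Local duality and formal duality become part of the same theory when schemes are replaced by formal schemes. In that setting, Alonso, Jerem\'ias and Lipman \cite{AJL2} proved duality and flat base change for pseudoproper maps. Call a map \emph{compactifiable} if it is an open immersion followed by a pseudoproper map. Nayak \cite{Na} extended $(-)^!$ to composites of compactifiable maps, and later work such as \cite{Sa,NS} takes place within this class. For other maps, \cite{LNS} provides a substitute which is defined on Cousin complexes. Behind these restrictions are two problems which, to our knowledge, have remained open.
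\begin{enumerate}
\item Is every separated map of pseudo-finite type compactifiable, or at least a composite of compactifiable maps?
\item Does $(-)^!$ extend to all separated maps of pseudo-finite type, over an arbitrary base?
\end{enumerate}
This paper answers the first question negatively and the second positively.

One difficulty is well known: closures of formal subschemes behave badly \cite{AJL3}. For instance, the graph of a restricted power series which is transcendental over $k[[t]][x]$ is not open in any closed formal subscheme of the formal projective plane. But this graph is isomorphic to the formal affine line, so it can be compactified in another way. A counterexample has to rule out all pseudoproper formal schemes at once, including those which are not algebraizable.

Our affine formula for $f^!$ uses an idea of Shaul \cite{Sh}. The homological invariants of an adic algebra, formed with no regard to its topology, are computed from very large objects, such as the non-noetherian ring $k[[t]]\otimes_k k[[t]]$. Shaul showed that torsion or complete coefficients detect only the infinitesimal neighborhoods of the ideal of definition, where everything is noetherian. A similar phenomenon appears in the proof of Lemma \ref{lem:finite}, and we use the results of \cite{Sh} themselves in the last section.

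Section \ref{sec:prelim} collects the facts that we quote. In Section \ref{sec:example} we count the moduli of the infinitesimal neighborhoods of a pseudoproper formal scheme, and then glue a surface whose moduli grow faster. The outcome is Theorem \ref{thm:example}:

\begin{thm}\label{thm:A}
Let $V$ be a complete discrete valuation ring with finite residue field, or let $V=k[[t]]$, where $k$ is a field of infinite transcendence degree over $\mathbb{Q}$. There is a smooth separated adic formal scheme $X$ of finite type and relative dimension two over $V$, such that every $V$-morphism from $X$ to a pseudoproper formal $V$-scheme is constant. The map $X\to\Spf V$ is not a composite of compactifiable maps.
\end{thm}

This surface is a formal counterpart of the pseudoconcave complex surfaces whose holes cannot be filled \cite{Ro}.

Each infinitesimal neighborhood of $X$ can be compactified, and this turns out to be enough for torsion complexes. In Theorems \ref{thm:shriek} and \ref{thm:basechange} we prove:

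\begin{thm}\label{thm:B}
On the category of formal schemes and separated maps of pseudo-finite type, there is a contravariant pseudofunctor $X\mapsto\Dp(X)$, $f\mapsto f^!$, such that:
\begin{enumerate}
\item if $f$ is pseudoproper, then $f^!$ is right adjoint to $\R f_*$;
\item if $f$ is an open immersion, then $f^!=f^*$;
\item $f^!$ commutes with base change along every flat map.
\end{enumerate}
\end{thm}

The proof relies on the pasting theorem of Liu and Zheng \cite{LZ1}. The device of defining $f^!$ as a limit over closed subschemes is due to Gaitsgory and Rozenblyum \cite{GR}, whose ind-coherent sheaves give such a functor for ind-schemes locally almost of finite type over a field of characteristic zero. See also \cite{Ch} for extensions of abstract six-functor formalisms to ind-objects. Theorem \ref{thm:B} needs no base field, extends the functors of \cite{AJL2,Na}, and allows base changes which are neither adic nor of pseudo-finite type.

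In Section \ref{sec:hochschild} we compute $f^!$ for flat $f$, with no compactification and no limit. The affine form of the answer is Theorem \ref{thm:affine}:

\begin{thm}
Let $f:\Spf B\to\Spf A$ be a flat map of pseudo-finite type, and let $\b$ be an ideal of definition of $B$. For $M\in\Dp(\Spf A)$ there is a functorial isomorphism
\[
f^!M\cong\R\Gamma_{\b}\bigl(B\otimes^{\L}_{B\otimes_A B}\R\Hom_A(B,B\otimes_A M)\bigr).
\]
\end{thm}

For discrete rings, formulas of this kind are due to Avramov, Iyengar, Lipman and Nayak \cite{AILN}, and to Iyengar, Lipman and Neeman \cite{ILN}.

\begin{warn}
Maps of formal schemes are not assumed to be adic. In particular, an adic map is allowed to have a non-adic compactification. A map is called \emph{constant} if it is constant on the underlying topological space.
\end{warn}

\section{Preliminaries on torsion, deformations and pasting}\label{sec:prelim}

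\subsection{Formal schemes and torsion}

Let $X$ be a formal scheme. We write $\J_X$ for its largest ideal of definition and $X_n$ for the scheme defined by $\J_X^{n+1}$, and we set $X_\infty:=X$. Any map $f:X\to Y$ satisfies $\J_Y\O_X\subseteq\J_X$, so it induces maps $f_n:X_n\to Y_n$. It is \emph{of pseudo-finite type}, \emph{separated} or \emph{pseudoproper} if $f_0$ is of finite type, separated or proper, respectively. The same then holds for every $f_n$. We denote by $\G$ the category of formal schemes and separated maps of pseudo-finite type.

For a coherent ideal $\K\subseteq\O_X$, let $\Gamma_{\K}:=\varinjlim\mathcal{H}om(\O_X/\K^n,-)$. One has $\R\Gamma_{\K}F\cong\R\Gamma_{\K}\O_X\otimes^{\L}F$, and $\R\Gamma_{\K}\O_X$ is locally the infinite dual Koszul complex on generators of $\K$; see \cite[\S3.1]{AJL1} and \cite[\S5.2]{AJL2}. Let $\Dt(X)$ be the derived category of complexes with quasi-coherent $\J_X$-torsion cohomology, and let $\Dp(X)$ be its bounded below part. If $X=\Spf B$, then $\Dt(X)$ is equivalent to the derived category of complexes of $B$-modules with torsion cohomology. We need the following results of \cite{AJL2}, as corrected in \cite{AJL3}.

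\begin{itemize}
\item[(T1)] For any map $f:X\to Y$, the functor $\R f_*$ sends $\Dt(X)$ to $\Dt(Y)$ and has a right adjoint $f^{\times}$. Both preserve bounded below complexes \cite[Proposition 5.2.6, Theorem 6.1]{AJL2}. If $f$ is a closed immersion with ideal $\K$, then $f_*f^{\times}\cong\R\mathcal{H}om(\O_Y/\K,-)$ on $\Dp(Y)$.
\item[(T2)] The functors $f_t^*:=\R\Gamma_{\J_X}\L f^*:\Dt(Y)\to\Dt(X)$ are compatible with composition, and $f_t^*=\L f^*$ if $f$ is adic \cite[\S5.2]{AJL2}.
\item[(T3)] Consider a cartesian square
\begin{equation}\label{eq:square}
\begin{CD}
X' @>v>> X\\
@VgVV @VVfV\\
Y' @>u>> Y
\end{CD}
\end{equation}
with $f$ in $\G$ and $u$ flat. Then $X'$ is noetherian, $v$ is flat, and the natural map $u_t^*\R f_*\to\R g_*v_t^*$ is invertible \cite[Propositions 7.1, 7.2]{AJL2}. If $f$ is pseudoproper, its mate $v_t^*f^{\times}\to g^{\times}u_t^*$ is invertible on $\Dp(Y)$ \cite[Theorem 7.4]{AJL2}.
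\end{itemize}

\subsection{Deformations}

We write $\LL$ for the cotangent complex, and use two facts from \cite[III.1.2.3, III.2.2.4]{Il}. Let $Q$ be a scheme over a ring $R$.
\begin{itemize}
\item[(D1)] The square-zero extensions of $Q$ over $R$ by a quasi-coherent sheaf $G$ are classified by $\Ext^1(\LL_{Q/R},G)$.
\item[(D2)] Let $Z\subseteq Z'$ be a square-zero extension of $R$-schemes with ideal $I$. The obstruction to extending $\psi:Z\to Q$ to $Z'$ lies in $\Ext^1(\L\psi^*\LL_{Q/R},I)$. If it vanishes, the extensions form a torsor under $\Hom(\psi^*\Omega_{Q/R},I)$.
\end{itemize}

\subsection{Pasting}

We regard $\Dp(X)$ as a full subcategory of the derived $\infty$-category of $\O_X$-modules. Then $X\mapsto\Dp(X)$, $f\mapsto\R f_*$ is a functor to $\mathrm{Cat}_\infty$.

Let $\C$ be either $\G$ or a slice category $\G_{/Y}$, and let $\C_s\subseteq\C$ be the full subcategory of ordinary schemes. Let $\C^{\square}$ be the simplicial set whose $r$-simplices are the diagrams $[r]\times[r]\to\C$ with pseudoproper maps in the first direction, open immersions in the second, and cartesian squares. Restriction to the diagonal gives a map $\pi:\C^{\square}\to\C$, where we identify a category with its nerve. Define $\C_s^{\square}$ in the same way.

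\begin{itemize}
\item[(P1)] The map $\pi:\C_s^{\square}\to\C_s$ is a categorical equivalence.
\end{itemize}

This is a case of \cite[Theorem 0.1]{LZ1}. That theorem applies to a category with pullbacks and two classes of maps, such that every map is a member of the second class followed by a member of the first. Each class must contain the identities, be stable under composition and pullback, and contain $q$ whenever it contains $p$ and $p\circ q$. For $\C_s$ the factorization is Nagata's theorem, and the other conditions are standard.

\begin{itemize}
\item[(P2)] In a diagram of $\infty$-categories indexed by a multisimplicial set, the functors in one direction may be replaced by their left (or right) adjoints, provided that these exist and that the mates of all squares involving that direction are invertible. This operation is compatible with maps of indexing multisimplicial sets.
\end{itemize}

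This is the construction of partial adjoints in \cite{LZ2}; compare \cite[Corollary 4.7.4.18]{Lu}.

\section{Maps to pseudoproper formal schemes}\label{sec:example}

In this section $V$ is a complete discrete valuation ring with uniformizer $t$ and residue field $k$. We assume that one of the following holds.
\begin{itemize}
\item[(a)] $V=k[[t]]$, and $k$ has infinite transcendence degree over $\mathbb{Q}$. We put $R:=k$ and $S:=\Spec k$.
\item[(b)] $k$ is finite. We put $R:=V$ and $S:=\Spf V$.
\end{itemize}
In both cases $\Spf V\to S$ is pseudoproper.

Let $T=\Spec V[x^{\pm1},y^{\pm1}]$. Let $U\supseteq T$ be the toric $V$-scheme whose fan consists of the origin and the rays through $(1,0)$, $(0,1)$ and $(-1,-1)$, and let $U'\supseteq T$ be the one given by the three opposite rays. Each is isomorphic to $\mathbb{P}^2_V$ with three sections removed. We denote $t$-adic completions by a hat, and set $Z:=\widehat{U}\sqcup\widehat{U}'$.

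Let $V\langle x,y\rangle$ be the $t$-adic completion of $V[x,y]$. Given $\alpha,\beta\in tV\langle x,y\rangle$, the formulas
\[
\theta^*(x)=x+\alpha,\qquad\theta^*(y)=y+\beta
\]
define an automorphism $\theta$ of $\widehat{T}$ which is the identity modulo $t$. Let $X_{\alpha,\beta}$ be obtained by gluing $\widehat{U}$ to $\widehat{U}'$ along $\theta$. It is smooth, adic and of finite type over $V$. Its special fibre is the toric surface given by all six rays, so it is irreducible and separated.

Let $O$ be the $t$-adic completion of $V[x,y]_{(t)}$, a complete discrete valuation ring with residue field $k(x,y)$. The action of $\theta$ on $O$ is given by Taylor's formula
\begin{equation}\label{eq:taylor}
\theta^*h=\sum_{i,j\ge0}\partial_{ij}(h)\,\alpha^i\beta^j,
\end{equation}
where the $\partial_{ij}$ are the Hasse derivatives.

A \emph{marked map} consists of
\begin{itemize}
\item a pseudoproper formal $S$-scheme $P$ and an $S$-morphism $\psi:Z\to P$;
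\item an affine open set $W\subseteq P_0$ containing the images of both generic points of $Z_0$;
\item a function $g_0\in\O_{P_0}(W)$ whose pullbacks to these two points are the same element $\bar h\in k(x,y)\setminus k$.
\end{itemize}
A \emph{lift} is a function $g\in\O_P(W)$ which reduces to $g_0$. Pulling it back to $\widehat{U}$ and to $\widehat{U}'$ gives a pair $\psi^*g=(h,h')\in O\times O$. None of these notions involves $\alpha$ or $\beta$. Our aim is to show that, for suitable lifts, few pairs $(h,h')$ occur.

Fix a marked map, and let $G_n:=\J_P^n/\J_P^{n+1}$. Then $G=\bigoplus G_n$ is a finitely generated graded $\O_{P_0}$-algebra. For a nilpotent thickening $Q$ of $P_0$ of finite type over $R$, set
\[
E_n(Q):=\Ext^1(\LL_{Q/R},G_{n+1}),\qquad H(Q):=\Hom(\psi_0^*\Omega_{Q/R},\O_{Z_0}).
\]
The ideal of $Z_n$ in $Z_{n+1}$ is isomorphic to $\O_{Z_0}$. So by (D1) and (D2), the passage from $(P_n,\psi_n)$ to $(P_{n+1},\psi_{n+1})$ is governed by $E_n(P_n)$ and $H(P_{n+1})$.

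\begin{lem}\label{lem:finite}
The $k$-vector spaces $E_n(Q)$ and $H(Q)$ are finite dimensional. In case (a), the function
\[
n\mapsto\dim E_n(P_n)+\dim H(P_{n+1})
\]
is bounded above by a member of a countable set of functions which does not depend on the marked map.
\end{lem}

\begin{proof}
The scheme $Q$ is proper over $R$, the complex $\LL_{Q/R}$ has coherent cohomology, and $G_{n+1}$ is a coherent sheaf on the $k$-scheme $P_0$. Hence $E_n(Q)$ is finite dimensional. Next, let $j$ be the inclusion of a component of $Z_0$ in $\mathbb{P}^2_k$. Its complement is finite, so $j_*\O=\O_{\mathbb{P}^2}$. A coherent sheaf $F$ on the component has a coherent extension $\bar F$, and $\Hom(F,\O)=\Hom(\bar F,\O_{\mathbb{P}^2})$. Hence $H(Q)$ is finite dimensional.

Assume we are in case (a). The restriction of $\Omega_{P_{n+1}/k}$ to $P_0$ is independent of $n\ge0$, and so is $H(P_{n+1})$. To bound $E_n(P_n)$ we use the cotangent complex $\LL_{P/k}$ of the sheaf of $k$-algebras $\O_P$, with its topology forgotten. Like the enveloping algebra in \cite{Sh}, it is a very large object of which torsion coefficients see only a finite part. Indeed, consider the triangle
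\[
\LL_{P/k}\otimes^{\L}_{\O_P}\O_{P_0}\to\LL_{P_0/k}\to\LL_{P_0/P}.
\]
The middle term has coherent cohomology. On an affine open set $\Spf A$ with largest ideal of definition $J$, the last term is the sheafification of $\LL_{(A/J)/A}$, by base change along the flat map $\Spf A\to\Spec A$. So it has coherent cohomology too. Therefore
\[
N:=\tau_{\ge-1}\bigl(\LL_{P/k}\otimes^{\L}_{\O_P}\O_{P_0}\bigr)
\]
is represented by a bounded complex of coherent sheaves on $P_0$.

We have $\Ext^1(\LL_{P_n/P},G_{n+1})=\Hom(\J_P^{n+1},G_{n+1})=\Hom(G_{n+1},G_{n+1})$. The transitivity triangle of $k\to\O_P\to\O_{P_n}$ thus gives
\[
\dim E_n(P_n)\le\dim\Hom(G_{n+1},G_{n+1})+\dim\Ext^1_{P_0}(N,G_{n+1}).
\]
The right side depends only on the triple $(P_0,G,N)$. This triple descends to a finitely generated field, and the dimensions are unchanged by field extension. Up to isomorphism there are only countably many such triples over finitely generated fields.
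\end{proof}

\begin{lem}\label{lem:a}
In case (a), there is a countable set $\mathcal{B}$ of functions $\mathbb{N}\to\mathbb{N}$ with the following property. For every marked map there are a lift $g$, a function $b\in\mathcal{B}$, and subfields $k_n\subseteq k$ with $\opn{trdeg}_{\mathbb{Q}}k_n\le b(n)$, such that modulo $t^{n+1}$ both entries of $\psi^*g$ lie in $k_n(x,y)[t]$.
\end{lem}

\begin{proof}
We give $Z_n$ its standard model over $\mathbb{Q}$. The data $(P_0,G,\psi_0,W,g_0)$ have a model over a finitely generated field $k_0$. Suppose that $g_0$ has been lifted to $g_n\in\O_{P_n}(W)$, and that $(P_n,\psi_n,g_n)$ has a model over $k_n$ extending the previous ones.

The Ext groups in (D1) and (D2) commute with field extension. Hence the extension $P_{n+1}$ of $P_n$ has a model over a field $k'$ generated over $k_n$ by $\dim E_n(P_n)$ elements. As $W$ is affine, we may lift $g_n$ to a function $g_{n+1}$ on this model. The obstruction to extending $Z_n\to P_{n+1}$ to $Z_{n+1}$ vanishes over $k$, so it vanishes over $k'$. Thus $\psi_{n+1}$ differs from an extension defined over $k'$ by an element of $H(P_{n+1})$. It is therefore defined over a field $k_{n+1}$ generated over $k'$ by $\dim H(P_{n+1})$ elements.

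Now take $g=\varprojlim g_n$ and apply Lemma \ref{lem:finite}.
\end{proof}

\begin{lem}\label{lem:b}
In case (b), there are countably many compact sets $C\subseteq O\times O$ such that every marked map has a lift $g$ with $\psi^*g$ in one of them. For each $C$ there is $\bar h\in k(x,y)\setminus k$ such that all elements of $C$ reduce to $(\bar h,\bar h)$.
\end{lem}

\begin{proof}
Up to isomorphism there are countably many tuples $(P_0,G,\psi_0,W,g_0)$. Fix one. We build a tree with root $(P_0,g_0,\psi_0)$. A node of level $n$ is a triple $(Q,g_n,\psi_n)$, where $Q$ is a thickening of $P_0$ over $V$, $g_n\in\O_Q(W)$, and $\psi_n:Z_n\to Q$.

To form its children, choose one extension $Q'$ of $Q$ by $G_{n+1}$ in each class of $E_n(Q)$, and choose one lift $g_{n+1}\in\O_{Q'}(W)$ of $g_n$. Then take all $V$-morphisms $\psi_{n+1}:Z_{n+1}\to Q'$ extending $\psi_n$. Since $k$ is finite, Lemma \ref{lem:finite} shows that every node has finitely many children. The space of infinite branches is therefore compact. Let $C$ be its image in $O\times O$ under the continuous map which sends a branch to $\varprojlim\psi_n^*g_n$.

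Given a marked map with the chosen tuple, we can identify $(P_n,\psi_n)$, inductively and compatibly, with the nodes of a branch. The functions $g_n$ on that branch give the required lift.
\end{proof}

\begin{prop}\label{prop:generic}
One can choose $\alpha$ and $\beta$ so that every marked map has a lift $g$ for which $\psi^*g=(h,h')$ satisfies $h\ne\theta^*h'$.
\end{prop}

\begin{proof}
\emph{Case (a).} Choose a function $d:\mathbb{N}\to\mathbb{N}$ such that for each $b\in\mathcal{B}$ there is $n\ge1$ with $d(n)>b(n)$. Set $\alpha=\sum_{n\ge1}\alpha_nt^n$ and $\beta=\sum_{n\ge1}\beta_nt^n$, where
\[
\alpha_n=\sum_{i=1}^{d(n)}a_{ni}x^i,\qquad\beta_n=\sum_{i=1}^{d(n)}c_{ni}x^i,
\]
and all the $a_{ni}$ and $c_{ni}$ are algebraically independent over $\mathbb{Q}$.

Given a marked map, take $g$, $b$ and $k_n$ from Lemma \ref{lem:a}, and suppose that $h=\theta^*h'$. One of the partial derivatives of $\bar h$ is nonzero. Say $\partial_x\bar h\ne0$; otherwise exchange the roles of $\alpha$ and $\beta$. Fix $n\ge 1$, and let $k'$ be generated over $k_n$ by the $c_{mi}$ with $m\le n$. For $m\le n$, the coefficient of $t^m$ in \eqref{eq:taylor} expresses $\partial_x\bar h\cdot\alpha_m$ as a polynomial in $\alpha_1,\dots,\alpha_{m-1}$ over $k'(x,y)$. By induction, $\alpha_m\in k'(x,y)\cap k[x]=k'[x]$.

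Put $s=d(1)+\dots+d(n)$. We have shown that $k'$ contains $2s$ algebraically independent elements, while its transcendence degree is at most $b(n)+s$. So $d(n)\le b(n)$ for all $n\ge1$, a contradiction.

\emph{Case (b).} For a set $C$ as in Lemma \ref{lem:b}, let $\Sigma_C$ be the set of pairs $(\alpha,\beta)$ such that $h=\theta^*h'$ for some $(h,h')\in C$. As $C$ is compact and \eqref{eq:taylor} is continuous in all its arguments, $\Sigma_C$ is closed in the complete metric space $(tV\langle x,y\rangle)^2$. By Baire's theorem, it is enough to show that it has empty interior.

Since $k(x)\cap k(y)=k$, we may assume by symmetry that $\bar h\notin k(y)$. Fix $\beta$. To $c=(h,h')\in C$ attach the series
\[
F_c(\xi):=\sum_{i,j}\partial_{ij}(h')\,\xi^i\beta^j-h\ \in O[[\xi]].
\]
Its reduction modulo $t$ is $\bar h(x+\xi,y)-\bar h(x,y)$. This is nonzero, of an order $e\ge1$ which is independent of $c$. By Weierstrass preparation, there are $\rho_{c,1},\dots,\rho_{c,e}$ in an algebraic closure of $O[1/t]$ such that $|F_c(\xi)|=\prod_i|\xi-\rho_{c,i}|$ for all $\xi\in tO$.

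Fix $n\ge1$, and choose a finite subset $C_n\subseteq C$ which represents all classes of $C$ modulo $t^{en}$. If $(\alpha,\beta)\in\Sigma_C$, then $|F_c(\alpha)|\le|t|^{en}$ for some $c\in C_n$, and so $|\alpha-\rho_{c,i}|\le|t|^n$ for some $i$. Hence $\{\alpha:(\alpha,\beta)\in\Sigma_C\}$ is finite modulo $t^n$, for every $n$. On the other hand, $k[x,y]$ is infinite, so any ball in $tV\langle x,y\rangle$ is infinite modulo $t^n$ for large $n$. Thus $\Sigma_C$ has empty interior.
\end{proof}

We can now answer the first question of the introduction.

\begin{thm}\label{thm:example}
Let $X=X_{\alpha,\beta}$, with $\alpha,\beta$ as in Proposition \ref{prop:generic}.
\begin{enumerate}
\item Every $S$-morphism from $X$ to a pseudoproper formal $S$-scheme is constant.
\item Neither $X\to S$ nor $X\to\Spf V$ is a composite of open immersions and pseudoproper maps.
\end{enumerate}
\end{thm}

\begin{proof}
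(1) Suppose that $\varphi:X\to P$ is not constant, and let $\eta$ be the generic point of $X$. Then $\varphi(\eta)$ is not a closed point of $P_0$. So it has an affine neighborhood $W$ and a function $g_0\in\O_{P_0}(W)$ whose value at $\varphi(\eta)$ is transcendental over $k$. Together with the composite $\psi:Z\to X\to P$, these form a marked map. On $\widehat{T}$ we have $\psi|_{\widehat{U}}=\psi|_{\widehat{U}'}\circ\theta$. Hence every lift satisfies $h=\theta^*h'$, contrary to Proposition \ref{prop:generic}.

(2) As $\Spf V\to S$ is pseudoproper, it suffices to treat $X\to S$. Suppose that it factors as
\[
X=Y^0\to Y^1\to\dots\to Y^r=S,
\]
where each map is an open immersion or is pseudoproper. All the schemes $Y^i_0$ are of finite type over $k$. Let $i$ be the least index for which $X\to Y^i$ is constant. Then $i\ge1$, and the image is a closed point $z$. The map $Y^{i-1}\to Y^i$ is not injective, so it is pseudoproper. Let $P$ be the completion of $Y^{i-1}$ along the fibre over $z$. Then $P_0$ is proper over $k$, so $P$ is pseudoproper over $S$. The non-constant map $X\to Y^{i-1}$ factors through $P$, contrary to (1).
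\end{proof}

\begin{rem}
In case (a) the base $S$ is an ordinary scheme, so compactification already fails for formally smooth formal schemes over $\mathbb{C}$. The assumptions on $k$ serve only to measure the size of the set of marked maps. Our argument does not cover residue fields such as $\mathbb{Q}$ or $\overline{\mathbb{F}}_p$.
\end{rem}

\section{The functor $f^!$}\label{sec:shriek}

We begin by showing that a torsion complex amounts to a compatible system of complexes on infinitesimal neighborhoods. For base change we need this for ideals which are smaller than an ideal of definition.

\begin{lem}\label{lem:limit}
Let $X$ be a formal scheme and let $\K\subseteq\J_X$ be a coherent ideal. Let $i_n:X^{(n)}\to X$ be the closed formal subscheme defined by $\K^{n+1}$. Then the functors $i_n^{\times}$ induce an equivalence of $\infty$-categories
\[
\rho:\Dp(X)\to\varprojlim_n\Dp(X^{(n)}),
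\]
where the transition functors are the right adjoints of the direct images.
\end{lem}

\begin{proof}
Let $(F_n)$ be an object of the limit. Suppose that the lowest nonzero cohomology sheaf of $F_{n+1}$ is in degree $a$. By (T1), $F_n$ has no cohomology below degree $a$, and $H^a(F_n)$ is the annihilator of $\K^{n+1}$ in $H^a(F_{n+1})$. This is nonzero, because $\K$ is nilpotent on $X^{(n+1)}$. So either all $F_n$ vanish, or they all start in the same degree $a$ and the maps $H^a(F_n)\to H^a(F_{n+1})$ are injective.

It follows that $\lambda((F_n)):=\varinjlim i_{n*}F_n$ belongs to $\Dp(X)$, and that it vanishes only if all $F_n$ do. Thus $\lambda$ is a left adjoint of $\rho$, and, being exact, it is conservative. The counit at $F$ is the map
\[
\varinjlim\R\mathcal{H}om(\O_X/\K^{n+1},F)=\R\Gamma_{\K}F\to F,
\]
which is invertible since the cohomology of $F$ is $\K$-torsion. By the triangle identity, $\lambda$ inverts the unit. Hence the unit is invertible as well.
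\end{proof}

By Theorem \ref{thm:example}, statement (P1) is false for formal schemes. The next result is a substitute. Let $\C$ be $\G$ or $\G_{/Y}$, and let $\overline{\mathbb{N}}$ be the ordered set $\mathbb{N}\cup\{\infty\}$. The rule $(X,n)\mapsto X_n$ is a functor $\tau:\C\times\overline{\mathbb{N}}\to\C$. It lifts along $\pi$ to a map
\[
\tau:\C^{\square}\times\overline{\mathbb{N}}\to\C^{\square},
\]
which sends a grid $\sigma$ and a chain $n_0\le\dots\le n_r$ to the grid $(i,j)\mapsto\sigma(i,j)_{n_i}$. This is a simplex of $\C^{\square}$, because the formation of $X_n$ commutes with passage to open subsets and does not change the reduced subscheme.

We call a contravariant functor $\Phi$ on $\C$ or on $\C^{\square}$ \emph{continuous} if $\Phi(X)\to\varprojlim_n\Phi(X_n)$ is an equivalence for every $X$.

\begin{prop}\label{prop:paste}
Composition with $\pi$ is an equivalence from the $\infty$-category of continuous functors $\C^{\mathrm{op}}\to\mathrm{Cat}_\infty$ to that of continuous functors $(\C^{\square})^{\mathrm{op}}\to\mathrm{Cat}_\infty$.
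\end{prop}

\begin{proof}
We claim that restriction is an equivalence from continuous functors on $\C$ to all functors on $\C_s$. For a functor $\Psi$ on $\C_s$, define a functor on $\C$ by
\[
e(\Psi):=\varprojlim_{n\in\mathbb{N}}\Psi\circ\tau(-,n).
\]
Since $(X_m)_n=X_{\min(m,n)}$, interchanging the two limits shows that $e(\Psi)$ is continuous. If $X$ is a scheme, then $X_n=X$ for large $n$, so the natural map $\Psi\to e(\Psi)|_{\C_s}$ is an equivalence. If $\Phi$ is continuous, the natural map $\Phi\to e(\Phi|_{\C_s})$ is an equivalence by definition. This proves the claim.

The same argument applies to $\C_s^{\square}\subseteq\C^{\square}$. Both restrictions commute with $\pi$, so the result follows from (P1).
\end{proof}

The functors of \cite{AJL2} can be organized as follows. Apply $X\mapsto\Dp(X)$, $f\mapsto\R f_*$ to the cartesian grids of pseudoproper maps and open immersions. Using (P2), pass first to left adjoints in the open direction, and then to right adjoints in the pseudoproper direction. The relevant mates are invertible by (T3). We obtain a functor
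\[
\mathcal{E}:(\G^{\square})^{\mathrm{op}}\to\mathrm{Cat}_\infty.
\]
It sends $X$ to $\Dp(X)$, a pseudoproper map $p$ to $p^{\times}$, an open immersion $j$ to $j^*$, and a cartesian square to its base change isomorphism.

\begin{thm}\label{thm:shriek}
There is a functor $\mathcal{D}^!:\G^{\mathrm{op}}\to\mathrm{Cat}_\infty$, unique up to equivalence, such that $\mathcal{D}^!\circ\pi\simeq\mathcal{E}$.

On homotopy categories it gives a pseudofunctor $X\mapsto\Dp(X)$, $f\mapsto f^!$ on $\G$. This restricts to $(-)^{\times}$ on pseudoproper maps and to $(-)^*$ on open immersions, and it induces the base change isomorphism on every cartesian square formed by two such maps.
\end{thm}

\begin{proof}
The functor $\mathcal{E}$ is continuous, by Lemma \ref{lem:limit} with $\K=\J_X$. Any functor on $\G$ whose composite with $\pi$ is $\mathcal{E}$ is therefore continuous too. Existence and uniqueness now follow from Proposition \ref{prop:paste}, and the last assertion restates the definition of $\mathcal{E}$.
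\end{proof}

In particular, for a composite of compactifiable maps, $f^!$ is isomorphic to the functor of \cite{Na}.

\begin{thm}\label{thm:basechange}
Let $u:Y'\to Y$ be a flat map. For every cartesian square \eqref{eq:square} with $f$ in $\G$, there is an isomorphism
\[
v_t^*\,f^!\cong g^!\,u_t^*
\]
of functors $\Dp(Y)\to\Dp(X')$. For pseudoproper $f$ it is the isomorphism of \textup{(T3)}. These isomorphisms are part of a natural transformation of functors on $\G_{/Y}$.
\end{thm}

\begin{proof}
Let $b:\G_{/Y}\to\G_{/Y'}$ be the functor $X\mapsto X'=X\times_YY'$. It preserves pseudoproper maps, open immersions and cartesian squares.

We first make $v_t^*$ natural for direct images. Set $\Theta:=\R\Gamma_{\J_{Y'}}\O_{Y'}$. The functors
\[
F\mapsto v^*F\otimes^{\L}\L g^*\Theta
\]
are defined on all complexes of $\O_X$-modules, and they are natural with respect to derived inverse images along maps in $\G_{/Y}$. On $\Dp(X)$ they agree with $v_t^*$, since $\J_X$ and $\J_{Y'}$ together generate an ideal of definition of $X'$. Passing to right adjoints, we get a lax natural transformation with respect to derived direct images. By (T1) these preserve the subcategories $\Dp$, and by the first part of (T3) the structure maps are invertible there. So the $v_t^*$ form a natural transformation $\Dp(X)\to\Dp(X')$ of covariant functors on $\G_{/Y}$.

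Now repeat the construction of $\mathcal{E}$, with this transformation as a third direction. The new mates in the open direction are invertible because $v_t^*$ commutes with restriction to open sets. Those in the pseudoproper direction are invertible by the second part of (T3). We obtain a natural transformation $\mathcal{E}\to\mathcal{E}\circ b$ on $\G_{/Y}^{\square}$ with components $v_t^*$.

The formal scheme $X_n\times_YY'$ is defined in $X'$ by $(\J_X\O_{X'})^{n+1}$. Hence $\mathcal{E}\circ b$ is continuous, by Lemma \ref{lem:limit} with $\K=\J_X\O_{X'}$. By Proposition \ref{prop:paste}, our transformation comes from a transformation $\mathcal{D}^!\to\mathcal{D}^!\circ b$ on $\G_{/Y}$. Its naturality square at $f:X\to Y$ is the required isomorphism.
\end{proof}

\section{Hochschild homology and the twisted inverse image}\label{sec:hochschild}

We finish by computing $f^!$ for flat maps. The first step adapts to formal schemes the diagonal argument of \cite{ILN}.

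\begin{thm}\label{thm:diagonal}
Let $f:X\to Y$ be a flat map in $\G$. Let $\delta:X\to X\times_YX$ be the diagonal and let $p$ be the second projection. There is an isomorphism of functors on $\Dp(Y)$
\[
f^!\cong\L\delta^*\,p^{\times}f_t^*.
\]
\end{thm}

\begin{proof}
Let $q$ be the first projection. As $q\delta$ is the identity, (T2) and Theorem \ref{thm:basechange} give
\begin{equation}\label{eq:diag}
f^!\cong\delta_t^*\,q_t^*f^!\cong\delta_t^*\,p^!f_t^*.
\end{equation}

Let $\kappa:\Delta\to X\times_YX$ be the completion along the closed subset $\delta(X)$. It is flat, and $\kappa_*$ and $\kappa^*$ identify quasi-coherent torsion sheaves on $\Delta$ with quasi-coherent torsion sheaves supported on $\delta(X)$. Both functors are exact, so the same holds for the corresponding derived categories. Hence $\kappa^{\times}\cong\kappa_t^*$.

Both $\kappa$ and $p\kappa$ are pseudoproper. By Theorem \ref{thm:shriek},
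\[
\kappa_t^*\,p^!\cong\kappa^!p^!\cong(p\kappa)^!\cong(p\kappa)^{\times}\cong\kappa_t^*\,p^{\times}.
\]
Since $\delta$ factors through $\kappa$, we may replace $p^!$ by $p^{\times}$ in \eqref{eq:diag}. Finally $\delta$ is adic, so $\delta_t^*=\L\delta^*$.
\end{proof}

In the affine case $X\times_YX$ is the formal spectrum of a completed tensor product. The results of \cite{Sh} allow us to remove the completion, even though the completion map need not be flat.

\begin{thm}\label{thm:affine}
Let $f:\Spf B\to\Spf A$ be a flat map of pseudo-finite type, and let $\b$ be an ideal of definition of $B$. For $M\in\Dp(\Spf A)$ there is a functorial isomorphism
\[
f^!M\cong\R\Gamma_{\b}\bigl(B\otimes^{\L}_{B\otimes_AB}\R\Hom_A(B,B\otimes_AM)\bigr).
\]
\end{thm}

\begin{proof}
Let $B^e:=B\otimes_AB$, let $I:=\b\otimes_AB+B\otimes_A\b$, and let $C$ be the $I$-adic completion of $B^e$. Choose generators $b_i$ of $\b$. Let $K$ and $K_\infty$ be the Koszul complex and the infinite dual Koszul complex of $B^e$ on the elements $b_i\otimes1$ and $1\otimes b_i$. Call a complex $F$ of $B^e$-modules \emph{negligible} if $K_\infty\otimes_{B^e}F$ is acyclic. This is equivalent to the acyclicity of $K\otimes_{B^e}F$.

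The ring $B$ is noetherian and flat over $A$, and $B/\b$ is of finite type over $A$. Under these assumptions $I$ is weakly proregular, by \cite[Theorem 2.6]{Sh}. For a weakly proregular ideal, the completion map becomes a quasi-isomorphism after tensoring with $K_\infty$; see the proof of \cite[Theorem 3.2]{Sh}, which rests on \cite{PSY}. Thus the cone $Q$ of $B^e\to C$ is negligible.

Let $N:=B\otimes_AM$, and let $B$ act on $B^e$ and $C$ through the second factor. Theorem \ref{thm:diagonal} says that
\[
f^!M\cong B\otimes^{\L}_CF,\qquad F:=K_\infty\otimes_{B^e}\R\Hom_B(C,\R\Gamma_{\b}N).
\]
As $Q$ is negligible, $Q\otimes^{\L}_{B^e}F=0$. So $C\otimes^{\L}_{B^e}F\to F$ is an isomorphism, and
\[
f^!M\cong B\otimes^{\L}_{B^e}F.
\]

Next consider the maps
\[
\R\Hom_B(C,\R\Gamma_{\b}N)\to\R\Hom_B(C,N)\to\R\Hom_B(B^e,N).
\]
The cone of the first is negligible, because the Koszul complex on the $b_i$ kills the cone of $\R\Gamma_{\b}N\to N$. The fibre $\R\Hom_B(Q,N)$ of the second is negligible, because $K$ is self-dual up to a shift and $K\otimes_{B^e}Q$ is acyclic. By flatness, $\R\Hom_B(B^e,N)\cong\R\Hom_A(B,N)$. Therefore
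\[
F\cong K_\infty\otimes_{B^e}\R\Hom_A(B,N).
\]
The image of $I$ in $B$ is $\b$, so $B\otimes_{B^e}K_\infty$ computes $\R\Gamma_{\b}$, and the formula follows.
\end{proof}

\begin{exa}
Let $A=k$ be a field and let $B=k[[t]]$. Then $f$ is pseudoproper, and $f^!k$ is the continuous dual of $B$. Theorem \ref{thm:affine} recovers it from the bimodule of all $k$-linear endomorphisms, continuous or not:
\[
\R\Gamma_{(t)}\bigl(B\otimes^{\L}_{B\otimes_kB}\opn{End}_k(B)\bigr)\cong k((t))/k[[t]].
\]
\end{exa}

\begin{exa}
Let $f:X\to\Spf V$ be the surface of Theorem \ref{thm:example}, and let $\omega$ be its sheaf of continuous relative $2$-forms. The diagonal is a regular immersion of codimension two, so $\L\delta^*\cong\omega[2]\otimes\delta^{\times}$. Since $\delta^{\times}p^!\cong(p\delta)^!$ is the identity, \eqref{eq:diag} gives
\[
f^!\cong\omega[2]\otimes_{\O_X}f^*.
\]
So Verdier's formula \cite{Ve} holds for this map, which lies outside the class treated in \cite{Na}.
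\end{exa}

\begin{thebibliography}{AILN}

\bibitem[AJL1]{AJL1} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and J. Lipman, \emph{Local homology and cohomology on schemes}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 1--39.

\bibitem[AJL2]{AJL2} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and J. Lipman, \emph{Duality and flat base change on formal schemes}, Contemp. Math. 244 (1999), 3--90.

\bibitem[AJL3]{AJL3} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and J. Lipman, \emph{Correction to the paper ``Duality and flat base change on formal schemes''}, Proc. Amer. Math. Soc. 131 (2003), 351--357.

\bibitem[AILN]{AILN} L. Avramov, S. Iyengar, J. Lipman and S. Nayak, \emph{Reduction of derived Hochschild functors over commutative algebras and schemes}, Adv. Math. 223 (2010), 735--772.

\bibitem[Ch]{Ch} C. Chowdhury, \emph{Abstract six-functor formalisms: extension to Ind- and Pro-categories and functorial cohomological purity}, arXiv:2608.09726.

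\bibitem[De]{De} P. Deligne, \emph{Cohomologie \`a support propre et construction du foncteur $f^!$}, appendix to R. Hartshorne, \emph{Residues and Duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, \emph{DG indschemes}, Contemp. Math. 610 (2014), 139--251.

\bibitem[Il]{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[ILN]{ILN} S. Iyengar, J. Lipman and A. Neeman, \emph{Relation between two twisted inverse image pseudofunctors in duality theory}, Compos. Math. 151 (2015), 735--764.

\bibitem[LNS]{LNS} J. Lipman, S. Nayak and P. Sastry, \emph{Pseudofunctorial behavior of Cousin complexes on formal schemes}, in Contemp. Math. 375 (2005).

\bibitem[LZ1]{LZ1} Y. Liu and W. Zheng, \emph{Gluing restricted nerves of $\infty$-categories}, arXiv:1211.5294.

\bibitem[LZ2]{LZ2} Y. Liu and W. Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.

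\bibitem[Lu]{Lu} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Na]{Na} S. Nayak, \emph{Pasting pseudofunctors}, in Contemp. Math. 375 (2005).

\bibitem[NS]{NS} S. Nayak and P. Sastry, \emph{Grothendieck duality and transitivity I: formal schemes}, preprint, 2019.

\bibitem[PSY]{PSY} M. Porta, L. Shaul and A. Yekutieli, \emph{On the homology of completion and torsion}, Algebr. Represent. Theory 17 (2014), 31--67.

\bibitem[Ro]{Ro} H. Rossi, \emph{Attaching analytic spaces to an analytic space along a pseudoconcave boundary}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 242--256.

\bibitem[Sa]{Sa} P. Sastry, \emph{Duality for Cousin complexes}, in Contemp. Math. 375 (2005).

\bibitem[Sh]{Sh} L. Shaul, \emph{Hochschild cohomology commutes with adic completion}, Algebra Number Theory 10 (2016), 1001--1029.

\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Base change for twisted inverse image of coherent sheaves}, Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969, 393--408.

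\end{thebibliography}

\end{document}
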